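\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}
\newtheorem{n}[theorem]{Notation}
\newtheorem{cvn}[theorem]{Convention}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Groups with prescribed compression functions]{Groups with prescribed compression functions for embeddings into Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

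\subjclass[2020]{Primary 20F69; Secondary 20F65, 20F06, 46B85}
\keywords{Uniform embeddings, compression function, expander graphs, small cancellation, asymptotic dimension.}

\begin{abstract}
We prove that a non-decreasing unbounded function $\rho$ is the Hilbert space compression function of a finitely generated non-amenable group if and only if $\int_1^\infty(\rho(x)/x)^2\,dx/x<\infty$. For each such $\rho$ we construct a group of asymptotic dimension at most $2$ which has an embedding with compression $\rho$, and no better embedding into any Banach space of non-trivial type. The earlier constructions of Arzhantseva--Dru\c tu--Sapir and Brieussel--Zheng leave a logarithmic gap and require $\rho$ to be regular. We obtain similar classifications for $L_p$ and for uniformly convex spaces. For $L_1$, and for the class of spaces of non-trivial type, every non-decreasing unbounded function of at most linear growth occurs.
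\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform embeddings}
A finitely generated group that embeds uniformly into a Hilbert space satisfies the Novikov conjecture \cite{Yu}. Guentner and Kaminker \cite{GK} proposed to measure the quality of such an embedding by its compression, that is, by how far apart it keeps distant points. This paper deals with the inverse problem: which functions occur as the best possible compression of a group?

\subsection{Compression functions and compression gaps}
By a \emph{control function} we mean a non-decreasing unbounded function $[1,\infty)\to(0,\infty)$. We write $f\ll g$ if $f(x)\le ag(bx)+c$ for some constants $a,b,c\ge1$ and all $x\ge 1$. We write $f\asymp g$ if $f\ll g\ll f$.

\begin{definition}[cf. \cite{ADS}]
Let $G$ be a finitely generated group with a word metric, and let $f,g$ be control functions. An \emph{$f$--embedding} of $G$ into a Banach space is a Lipschitz map $\phi$ such that
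$$\|\phi(y)-\phi(z)\|\ge f(\dist(y,z))\quad\text{for all } y\ne z.$$
Let $\ee$ be a class of Banach spaces. The pair $(f,g)$ is an \emph{$\ee$--compression gap} of $G$ if $G$ has an $f$--embedding into a space from $\ee$, and $h\ll g$ whenever $G$ has an $h$--embedding into a space from $\ee$. If $(\rho,\rho)$ is such a gap, then $\rho$ is called the \emph{$\ee$--compression function} of $G$.
\end{definition}

A compression function is unique up to $\asymp$, but it need not exist, since one map has to be optimal at all scales at once. Non-abelian free groups, for example, have no Hilbert space compression function \cite{Te}.

Arzhantseva, Dru\c tu and Sapir \cite{ADS} considered a class $\mathcal C$ of subadditive functions $\rho$ for which, in particular, $x/(\rho(x)\log x)$ is eventually non-decreasing. They realized each $\rho\in\mathcal C$ as the compression function of a \emph{graph} of bounded degree. For \emph{groups} they obtained the gap $(\rho/\log^{1+\epsilon}x,\ \rho)$, for Hilbert spaces and for uniformly convex spaces, with examples of asymptotic dimension at most $2$.

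Amenable groups with very poor compression were later found by Austin \cite{Au}, Olshanskii and Osin \cite{OO}, and Bartholdi and Erschler \cite{BE}. The most precise general result known to us is due to Brieussel and Zheng \cite[Theorem 1.1]{BZ1}. For every sublinear control function $\rho$ with $x/\rho(x)$ non-decreasing, they construct an elementary amenable group of asymptotic dimension $1$ with $L_p$--compression gap $(\rho/\log^{1+\epsilon}(1+\rho),\ \rho)$. In both \cite{ADS} and \cite{BZ1}, the logarithm comes from weights that make a sum over scales converge. To our knowledge it has remained open whether, for instance, every power $x^\alpha$ with $0<\alpha<1$ is the Hilbert space compression function of a group.

The following condition, introduced by Tessera, is the natural constraint.

\begin{definition}[\cite{Te}]
Let $1\le q<\infty$. A control function $\rho$ satisfies $(C_q)$ if
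$$\int_1^\infty\Big(\frac{\rho(x)}{x}\Big)^q\,\frac{dx}{x}<\infty .$$
\end{definition}

Every embedding of a non-amenable group into a Hilbert space obeys $(C_2)$; see Theorem \ref{tessera}. We show that there is no other constraint.

\subsection{Results of the paper}

\begin{theorem}[see Theorem \ref{main}]\label{main1}
Let $\rho\ll x$ be a control function. There is a finitely generated non-amenable group $G_\rho$ of asymptotic dimension at most $2$ for which $\rho$ is
\begin{itemize}
\item[(a)] the Hilbert space compression function, if $\rho$ satisfies $(C_2)$;
\item[(b)] the $L_p$--compression function, where $1<p<\infty$, if $\rho$ satisfies $(C_{\max\{p,2\}})$;
\item[(c)] the compression function for the class of uniformly convex spaces, if $\rho$ satisfies $(C_q)$ for some $q<\infty$;
\item[(d)] the $L_1$--compression function, and the compression function for the class of spaces of non-trivial type, with no further condition.
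\end{itemize}
Conversely, in each of {\rm(a)}, {\rm(b)}, {\rm(c)}, the stated condition holds whenever $\rho$ is the corresponding compression function of a finitely generated non-amenable group.
\end{theorem}

Every compression function of a group satisfies $\rho\ll x$, so part (d) is a classification among all finitely generated groups. No regularity is assumed. The function $\rho$ may grow arbitrarily slowly, may have long flat stretches and large jumps, and need not be equivalent to a subadditive function.

\begin{cor}\label{cor1}
If $\rho$ satisfies $(C_2)$, then $\rho$ is the $Y$--compression function of $G_\rho$ for every infinite-dimensional Banach space $Y$ of non-trivial type. This applies to all functions of the class $\mathcal C$ of \cite{ADS}, in particular to $x^\alpha$ for $0<\alpha<1$.
\end{cor}

Our groups are not amenable, and the gap cannot be closed by a finer analysis of the amenable groups of \cite{BZ1} mentioned above. We show in Section \ref{amen} that those groups have no Hilbert space compression function at all. For arbitrary amenable groups we do not settle the converse statements in (a)--(c); see Question \ref{q1}.

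\subsection{The plan of the proofs}
As in \cite{ADS}, the upper bound comes from Lafforgue's expanders, placed in the group after rescaling. Our groups are extensions
$$1\to N\to G_\rho\to Q\to1 .$$
Here $Q$ is a small cancellation group that does not depend on $\rho$, and $N$ is a direct sum of finite normal subgroups $B_k$ of $G_\rho$. The group $B_k$ contains an expander rescaled by $2^k$, whose size is dictated by $\rho$. It is generated, modulo the earlier ones, by the relators of $Q$ of length about $2^k$.

For the lower bound we need a map that separates the points of each coset of $B_k$ by about $2^k$. For a single $k$ this costs a bounded Lipschitz constant, but we have to do it for all $k$ simultaneously. We show that the Cayley graph of $Q$ can be built by attaching the relator cycles one at a time, each along a short arc. Every cycle then owns a long arc, its \emph{ear}, and different ears have no common edges. The cost of a cycle is paid on its own ear, and the later ears inherit only a small fraction of it. So the costs of different scales do not accumulate, and no weights are needed. The resulting map is not equivariant.

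Several ingredients of the construction are borrowed. Diagonal products of wreath products over finite cyclic groups appear in \cite[\S3.3]{BZ2}. Lengthening relators to achieve small cancellation goes back to Rips \cite{Ri}. Sledd \cite{Sl2} used central extensions of small cancellation groups to place rescaled finite groups in finitely generated ones.

\subsection{Other Banach spaces}
Some restriction on the target is unavoidable, because every locally finite metric space has a bi-Lipschitz embedding into every Banach space without finite cotype \cite{BL}. Our upper bound uses the target only through Corollary \ref{pairs}, and so it holds in any space for which that corollary is true.

\section{Embeddings of metric spaces}

\begin{cvn}
Graphs are geodesic spaces with edges of length $1$, and a \emph{tree} is an $\R$-tree. We write $L_p$ for $L_p[0,1]$. \emph{Non-trivial type} means Rademacher type greater than $1$. Uniformly convex spaces have non-trivial type.
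\end{cvn}

By monotonicity, $(C_q)$ is equivalent to $\sum_j(2^{-j}\rho(2^j))^q<\infty$. It therefore implies $\rho\ll x$, and also $(C_{q'})$ for $q'>q$.

\begin{theorem}[Benjamini--Schramm, Tessera]\label{tessera}
Let $G$ be a finitely generated non-amenable group with an $f$--embedding into a Banach space $Y$. If $Y$ is an $L_p$-space with $1<p<\infty$, then $f$ satisfies $(C_{\max\{p,2\}})$. If $Y$ is uniformly convex, then $f$ satisfies $(C_q)$ for some $q<\infty$.
\end{theorem}

Indeed, $G$ contains a quasi-isometrically embedded binary tree \cite[Theorem 1.5]{BS}, and the bound for trees is \cite[Theorem 4]{Te}. The bound $(C_q)$ for trees holds in every space with modulus of convexity of power type $q$; it is also what the Markov $q$-convexity of such spaces \cite{MN} gives for the downward random walk. Every uniformly convex space has an equivalent norm of this kind \cite{Pi}.

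In the other direction we need two known facts about trees. The first is essentially \cite[Theorem 3]{Te}.

\begin{lemma}\label{treeq}
Let $T$ be a tree and let $\rho$ satisfy $(C_q)$. There is a Lipschitz map $\psi$ from $T$ to a space $\ell_q(I)$ such that $\|\psi(y)-\psi(z)\|\ge\rho(x)$ whenever $x\ge1$ and $\dist(y,z)\ge4x$.
\end{lemma}

\begin{proof}
Fix a root $o$. Let $I$ be the set of pairs $(j,v)$ with $j\ge0$, $v\in T$ and $\dist(o,v)\in2^j\Z$. Put
$$\psi_{j,v}(y)=\max\big\{0,\ \min\{\dist(v,y),\ 3\cdot2^j-\dist(v,y)\}\big\}$$
if $v\in[o,y]$, and $\psi_{j,v}(y)=0$ otherwise. These functions are $1$-Lipschitz, and for fixed $j$ at most three of them are non-zero at any point. By $(C_q)$, the map $\psi=\big(2^{-j}\rho(2^{j+1})\psi_{j,v}\big)_{(j,v)}$ is Lipschitz into $\ell_q(I)$.

Let $2^j\le x<2^{j+1}$ and $\dist(y,z)\ge4x$. One of the two points, say $y$, is at distance at least $2^{j+1}$ from the point where $[o,y]$ and $[o,z]$ separate. So there is $(j,v)\in I$ with $v\in[o,y]\setminus[o,z]$ and $2^j\le\dist(v,y)<2^{j+1}$. Then $\psi_{j,v}(y)\ge2^j$ and $\psi_{j,v}(z)=0$.
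\end{proof}

\begin{lemma}\label{treeb}
A tree that is a union of countably many segments has bi-Lipschitz embeddings into $L_1$ and into a Banach space of type $2$.
\end{lemma}

\begin{proof}
For $L_1$, send $y$ to the indicator function of $[o,y]$. For the second claim, take a non-reflexive space of type $2$ \cite{Ja}. It contains all finite binary trees with uniformly bounded distortion \cite{Bo}. After rescaling, any finite subset of a tree embeds into a finite binary tree with distortion at most $2$. Hence the whole tree has a bi-Lipschitz embedding into an ultrapower of the space, which again has type $2$.
\end{proof}

\section{Embeddings of expanders}

Let $\Gamma=\SL_3(\F_2[\zeta])$, a lattice in $\SL_3(\F_2((\zeta^{-1})))$. It is generated by the set $S$ of the twelve elementary matrices $e_{ij}(1)$, $e_{ij}(\zeta)$, all of which are involutions. For $s=e_{ij}(r)\in S$ put $s'=e_{il}(r)$ and $s''=e_{lj}(1)$, where $\{i,j,l\}=\{1,2,3\}$. Then $s=[s',s'']$, and $s\mapsto s'$ is a permutation of $S$. Quotients of $\Gamma$ carry the word length $|\cdot|$ defined by $S$.

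\begin{theorem}[Lafforgue {\cite[Proposition 5.2]{La1}, \cite[\S5]{La2}}]\label{laff}
For every Banach space $Y$ of non-trivial type there is a constant $C$ such that, for every finite quotient $M$ of $\Gamma$ and every $1$-Lipschitz map $\phi\colon M\to Y$,
$$\frac1{|M|^2}\sum_{g,h\in M}\|\phi(g)-\phi(h)\|^2\le C .$$
\end{theorem}

\begin{n}\label{nM}
For $m\ge1$ let $M(m)=\SL_3(\F_2[\zeta]/(\zeta^m))$, and let $M(0)$ be the trivial group. For $m\geq1$ the order of $M(m)$ is $168\cdot2^{8(m-1)}$, which lies between $2^{7m}$ and $2^{8m}$. As $\Gamma$ has property (T), these groups form a family of expanders. So there is $\kappa_0\ge1$ with $\diam M(m)\le\kappa_0m$ for all $m$.
\end{n}

\begin{cor}\label{pairs}
Let $Y$ be $L_1$ or a space of non-trivial type. There is a constant $C_Y$ such that for every $m\ge1$ and every $1$-Lipschitz map $\phi\colon M(m)\to Y$ there are $g,h$ with $|g^{-1}h|>m$ and $\|\phi(g)-\phi(h)\|\le C_Y$.
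\end{cor}

\begin{proof}
A ball of radius $m$ has at most $13^m\le|M(m)|/2$ elements. So at least half of all pairs are at distance greater than $m$, and Theorem \ref{laff} gives the claim for non-trivial type. The space $L_1$ with the square root of its metric is isometric to a subset of a Hilbert space. The composition of $\phi$ with this isometry is still $1$-Lipschitz, as one checks on edges. This reduces the case of $L_1$ to the Hilbert case.
\end{proof}

\section{A small cancellation group and its Cayley graph}

\begin{n}\label{words}
Let $U=\{a_s: s\in S\}\cup\{t,b_0,b_1,c\}$ be an alphabet of sixteen letters. Put $S_1=S\cup\{1\}$ and $1'=1''=1$, and let $a_1$ be the empty word. For $k\ge0$, $n=2^k$ and $\sigma=(s_0,\dots,s_{n-1})\in S_1^{\,n}$ set
$$\alpha_\sigma=a_{s_0'}t\,a_{s_1'}t\cdots a_{s_{n-1}'}t\cdot t^{-n},\qquad
\beta_\sigma=t^n\cdot a_{s_0''}t\,a_{s_1''}t\cdots a_{s_{n-1}''}t\cdot t^{-2n}.$$
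Let $w_\sigma$ be the freely reduced form of $[\alpha_\sigma,\beta_\sigma]$. Its length is at most $16n$.

Since $300\cdot13^n\le2^{20n}$, we can choose pairwise distinct positive words $v_{\sigma,j}$ in $b_0,b_1$ of length $20n$, for $\sigma\in S_1^{\,n}$ and $1\le j\le300$. Put
$$r_\sigma=w_\sigma\;c\,v_{\sigma,1}\,c\,v_{\sigma,2}\,c\cdots c\,v_{\sigma,300}\,c .$$
We call $k$ the \emph{level} of $r_\sigma$. Let $Q$ be the group generated by $U$ with the relators $r_\sigma$ of all levels, and let $(X,\dist)$ be its Cayley graph.
\end{n}

The words $r_\sigma$ are cyclically reduced, and every letter of $U$ occurs in one of them. A relator of level $k$ satisfies
\begin{equation}\label{len}
6000\cdot2^k\le|r_\sigma|\le6400\cdot2^k .
\end{equation}

\begin{lemma}
This presentation of $Q$ satisfies $C'(1/100)$.
\end{lemma}

\begin{proof}
A block $c\,v_{\sigma,j}\,c$ occurs exactly once among all the cyclic words $r_\tau^{\pm1}$. So a piece contains neither a block nor the inverse of a block. A subword of the cyclic word $r_\sigma$ that contains no block has length at most $40n+2+16n<60n\le|r_\sigma|/100$.
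\end{proof}

A \emph{cell} is a cycle in $X$ labelled by a relator. Its level is that of the relator, and $|R|$ denotes the length of a cell $R$. Every edge of $X$ lies in a cell. We use two standard facts about $C'(1/6)$ presentations.
\begin{itemize}
\item[(G1)] Every non-trivial reduced closed edge path in $X$ has a subpath that runs along more than half of a cell (Greendlinger's lemma \cite[Ch.~V]{LS}).
\item[(G2)] Cells are simple cycles. The intersection of two distinct cells is empty, a vertex, or a path labelled by a piece (see \cite[\S4]{AD} or \cite[\S2]{GS}).
\end{itemize}

\begin{definition}
A connected subgraph $Z\subset X$ is \emph{$\lambda$-closed} if every cell $R\not\subset Z$ has at most $\lambda|R|$ edges in $Z$.
\end{definition}

Cells are $0.01$-closed by (G2). If a $\lambda$-closed subgraph meets a $\lambda'$-closed subgraph, then their union is $(\lambda+\lambda')$-closed.

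\begin{lemma}\label{inter}
The intersection of two $\frac14$-closed subgraphs $Z,Z'$ is empty or connected.
\end{lemma}

\begin{proof}
Suppose that $K$ is a component of $Z\cap Z'$ and that $y$ is a vertex of another component. Give weight $1\in\Z/2\Z$ to the edges of $Z$ with exactly one endpoint in $K$, and weight $0$ to all other edges of $Z\cup Z'$. No edge of $Z'$ has weight $1$. A path in $Z$ has weight $1$ if and only if exactly one of its ends is in $K$. So closed paths in $Z$, and closed paths in $Z'$, have weight $0$. On the other hand, going from $K$ to $y$ in $Z$ and returning in $Z'$ gives a closed path of weight $1$.

Take a shortest closed path of weight $1$ in $Z\cup Z'$. By (G1) it runs along more than half of a cell $R$. More than a quarter of the edges of $R$ then lie in one of $Z,Z'$, so $R$ is contained in that subgraph and has weight $0$. Replacing the long arc of $R$ by its complement gives a shorter closed path of weight $1$ in $Z\cup Z'$, a contradiction.
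\end{proof}

\begin{proposition}\label{ears}
The cells can be well-ordered so that the following holds. If $X_R$ denotes the union of the vertex $1$ and of all cells preceding $R$, then $R\cap X_R$ is a path, possibly a single vertex, of length at most $|R|/20$.
\end{proposition}

\begin{proof}
Let $Y_0=\{1\}$, and let $Y_{i+1}$ be the union of $Y_i$ and all cells that meet $Y_i$. We show by induction that $Y_i$ is $0.03$-closed. This is clear for $i=0$; assume it for some $i$.

Let $R$ be a cell disjoint from $Y_i$, and let $R_1,R_2$ be cells that meet both $R$ and $Y_i$. The subgraph $Y_i\cup R_1\cup R_2$ is $0.05$-closed, so its intersection with $R$ is connected by Lemma \ref{inter}. Hence the arcs $R\cap R_1$ and $R\cap R_2$ meet. Thus $R\cap Y_{i+1}$ is a union of pairwise intersecting arcs, each of length at most $0.01|R|$. We conclude that
\begin{equation}\label{three}
\text{a cell $R$ disjoint from $Y_i$ has at most $0.03|R|$ edges in $Y_{i+1}$.}
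\end{equation}
Every cell not contained in $Y_{i+1}$ is disjoint from $Y_i$, so the induction is complete.

The subgraphs $Y_i$ exhaust $X$. Call the least $i$ with $R\cap Y_i\ne\emptyset$ the \emph{generation} of $R$. Order the cells by generation, and within each generation by an arbitrary enumeration. If $R$ has generation $i$, then $X_R$ is the union of $Y_i$ and the earlier cells of generation $i$. By \eqref{three} and Lemma \ref{inter}, $R\cap Y_i$ is a path of length at most $0.03|R|$. If another cell $R'$ of generation $i$ meets $R$, then $R\cap(Y_i\cup R')$ is connected by Lemma \ref{inter}, so the arc $R\cap R'$ meets this path. Therefore $R\cap X_R$ is obtained by extending the path by at most $0.01|R|$ at each end.
\end{proof}

\begin{n}\label{near}
We fix this order and put $\eps=1/19$. The path $R\cap X_R$ is the \emph{base} of $R$, and the complementary arc is the \emph{ear} of $R$. When $R$ is fixed, $e\colon[0,\ell]\to X$ denotes the ear parametrized by arc length. We parametrize the base at constant speed as $\gamma\colon[0,\ell]\to X$, from $e(0)$ to $e(\ell)$. By Proposition \ref{ears} the speed of $\gamma$ is at most $\eps$. If $R$ has level $l$, then by \eqref{len}
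\begin{equation}\label{ell}
5700\cdot2^l\le\ell\le6400\cdot2^l .
\end{equation}
\end{n}

The open ears partition $X\setminus\{1\}$. So we may define maps on $X$, and prove statements about pairs of points, by transfinite induction, passing from $X_R$ to $X_R\cup R$. We call this \emph{induction on ears}.

\begin{remark}\label{convex}
A geodesic with both ends in $X_R\cup R$ stays in $X_R\cup R$. Otherwise, let $R'>R$ be the last of the finitely many cells whose open ears it meets. The geodesic lies in $X_{R'}\cup R'$ and has its ends in $X_{R'}$. So it traverses the whole ear of $R'$, which is longer than the base. This is a contradiction.
\end{remark}

The next lemma provides the embeddings of $Q$ that we need. For targets $L_p$ one could instead use the results of Sledd \cite{Sl1} and of Arzhantseva and Osajda \cite{AO} on $C'(1/6)$ groups, but the ears give a short direct argument.

\begin{lemma}\label{twotrees}
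There are trees $T_1,T_2$, each a union of countably many segments, and $1$-Lipschitz maps $\theta_i\colon X\to T_i$ such that for all $y,z\in X$
$$\dist_\theta(y,z):=\dist(\theta_1y,\theta_1z)+\dist(\theta_2y,\theta_2z)\ge\tfrac12\dist(y,z).$$
\end{lemma}

\begin{proof}
We use induction on ears, starting with one-point trees. Suppose that the maps are defined on $X_R$ and satisfy the inequality there. Attach to $T_1$ a new segment of length $\ell/3$ at $\theta_1e(0)$. Let $\theta_1e(u)$ climb this segment at unit speed for $u\in[0,\ell/3]$ and descend it for $u\in[\ell/3,2\ell/3]$. For $u\in[2\ell/3,\ell]$ let it move at constant speed from $\theta_1e(0)$ to $\theta_1e(\ell)$. This last speed is at most $3\eps<1/6$. Define $\theta_2$ in the same way with the orientation of $e$ reversed. Both maps are $1$-Lipschitz on every edge.

Let $h_i(u)$ be the distance from $\theta_ie(u)$ to the old part of $T_i$. Then $h:=h_1+h_2=\min\{u,\ell/3,\ell-u\}$, and $h_1+2h_2=u$ on $[0,2\ell/3]$.

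Let $z\in X_R$ and, by symmetry, $u\le\ell/2$. The projection of $\theta_1e(u)$ to the old tree is $\theta_1e(0)$, and that of $\theta_2e(u)$ is within $h(u)/6$ of $\theta_2e(0)$. Since $h(u)\ge2u/3$,
$$\dist_\theta(e(u),z)\ge\tfrac56h(u)+\dist_\theta(e(0),z)\ge\tfrac12\big(u+\dist(e(0),z)\big)\ge\tfrac12\dist(e(u),z).$$

Now let $0\le u\le v\le\ell$. If $u\le\ell/3$ and $v\ge2\ell/3$, then in the same way
$$\dist_\theta(e(u),e(v))\ge\tfrac56(u+\ell-v)+\dist_\theta(e(0),e(\ell))\ge\tfrac12\dist(e(u),e(v)).$$
Otherwise we may assume by symmetry that $u,v\in[0,2\ell/3]$. Then
$$v-u\le|h_1(u)-h_1(v)|+2|h_2(u)-h_2(v)|\le2\dist_\theta(e(u),e(v)).\qedhere$$
\end{proof}

\section{Discrete groups with arbitrary compression functions}

Let $\rho$ be a control function. Multiplying it by a constant, we assume that $\rho(1)\le1$.

\begin{n}\label{par}
Put $\kappa=6400\kappa_0$, with $\kappa_0$ as in Notation \ref{nM}. For $k\ge0$ let $\tau_k$ be the largest number in $\{1,2,4,\dots\}$ with $\rho(\tau_k)\le2^k$, and let $\tau_{-1}=0$. Set
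$$m_k=\Big\lfloor\frac{\tau_k}{4\kappa\,2^k}\Big\rfloor\ \text{ if }\tau_k>\tau_{k-1},\qquad m_k=0\ \text{ otherwise}.$$
Let $M_k=M(m_k)$, and let
$$P_k=M_k\wr(\Z/2^k\Z)=B_k\rtimes(\Z/2^k\Z),$$
where $B_k$ is the group of functions $\Z/2^k\Z\to M_k$.
\end{n}

Map the free group on $U$ to $P_k$ as follows. The letter $a_s$ goes to the function equal to $s$ at $0$ and to $1$ elsewhere. The letter $t$ goes to the shift for which $t^ja_st^{-j}$ is supported at $j$. The letters $b_0,b_1,c$ go to $1$.

Let $G=G_\rho$ be the image of the free group on $U$ in $Q\times\prod_{k\ge0}P_k$. We write $\dist_G$ and $|\cdot|_G$ for the word metric and the word length defined by $U$, and $\bar g$ for the image of $g\in G$ in $Q$.

\begin{theorem}\label{main}
The group $G$ has the following properties.
\begin{itemize}
\item[\bf(I)] If $G$ has an $f$--embedding into $L_1$ or into a Banach space of non-trivial type, then $f\ll\rho$.
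\item[\bf(II)] If $\rho$ satisfies $(C_q)$, then $G$ has a $\rho$--embedding into $\ell_q$. If $\rho\ll x$, then $G$ has $\rho$--embeddings into $L_1$ and into a Banach space of type $2$.
\item[\bf(III)] $G$ is non-amenable and has asymptotic dimension at most $2$.
\end{itemize}
\end{theorem}

We first describe the kernel $N$ of the map $G\to Q$. Put $N_k=B_0\times\dots\times B_k$ and $N_{-1}=\{1\}$. These are finite normal subgroups of $Q\times\prod P_k$. Let $\Delta_k\colon M_k\to B_k$ be the embedding by constant functions.

\begin{lemma}\label{kernel}\strut
\begin{itemize}
\item[(1)] Every relator of level $k$ represents in $G$ an element of $N_k$, and $N=\bigcup_kN_k$.
\item[(2)] Every $g\in N_k$ satisfies $|g|_G\le\tau_k/2$.
\item[(3)] Every $g\in M_k$ satisfies $2^k|g|\le|\Delta_k(g)|_G\le6400\cdot2^k|g|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ have length $n=2^k$. The word $r_\sigma$ is trivial in $Q$, and its image in $P_l$ is that of $[\alpha_\sigma,\beta_\sigma]$. The images of $\alpha_\sigma$ and $\beta_\sigma$ lie in $B_l$.
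\begin{itemize}
\item If $l>k$, they are supported on the disjoint sets $[0,n)$ and $[n,2n)$, so they commute.
\item If $l=k$, they are the functions $(s_j')$ and $(s_j'')$, so their commutator is $\sigma$.
\item If $l<k$ and $\sigma$ is constant, then every value of the image of $\alpha_\sigma$ is $(s_0')^{2^{k-l}}=1$.
\end{itemize}
Thus $r_\sigma$ represents an element of $N_k$ with last coordinate $\sigma$. For $\sigma=(s,\dots,s)$ it represents exactly $\Delta_k(s)$. As $N$ is normally generated by the relators, $N\subset\bigcup_kN_k$.

Every element of $B_k$ is a product of at most $\diam M_k\le\kappa_0m_k$ elements of $S_1^{\,n}$. So any $g\in N_k$ can be brought into $N_{k-1}$ by multiplying it by at most $\kappa_0m_k$ relators of level $k$. By induction $N_k\subset N$, and by \eqref{len}
$$|g|_G\le\kappa\sum_{l\le k}2^lm_l\le\frac14\sum_{l\le k,\ \tau_l>\tau_{l-1}}\tau_l\le\frac{\tau_k}2 ,$$
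because the last sum consists of distinct powers of $2$. This proves (1) and (2).

The upper bound in (3) follows from \eqref{len}. For the lower bound, consider the function on $P_k$ that adds up the lengths of the $2^k$ values of the $B_k$-component. It changes by at most $1$ under right multiplication by a generator, and it equals $2^k|g|$ at $\Delta_k(g)$.
\end{proof}

\begin{proof}[Proof of Part {\bf(I)}]
Let $\phi\colon G\to Y$ be an $L$-Lipschitz $f$--embedding, and let $C_Y\ge1$ be as in Corollary \ref{pairs}. Put $C=6400LC_Y$. By Lemma \ref{kernel}(3) and Corollary \ref{pairs}, applied to $\phi\circ\Delta_l/(6400\cdot2^lL)$,
\begin{equation}\label{obs}
f(2^lm_l)\le C2^l\qquad\text{whenever }m_l\ge1 .
\end{equation}

Given $x\ge1$, let $k\ge0$ be the least integer with $\rho(16\kappa x)\le2^k$. Then $\tau_k>8\kappa x$. Let $l\le k$ be the least index with $\tau_l=\tau_k$. We have
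$$2^lm_l>\frac{\tau_k}{4\kappa}-2^l>2x-2^k .$$
If $x\ge2^k$, then $2^lm_l>x$, and \eqref{obs} gives $f(x)\le C2^k$. If $x<2^k$, then $f(x)\le f(2^k)\le L2^k$, because $G$ has an element of length $2^k$. (The group $G$ is infinite, since $X$ contains arbitrarily long simple cycles.) In both cases $f(x)\le C\big(2\rho(16\kappa x)+1\big)$.
\end{proof}

We turn to Part {\bf(II)}.

\begin{n}
For $k\ge0$ let $(\widetilde X_k,\dist_k)$ be the Cayley graph of $G/N_{k-1}$ with respect to $U$. It is a covering space of $X$, and we write $y\mapsto\bar y$ for the covering map. Let $\Omega_k$ be a set of \emph{symbols}, with one symbol for each point of $\widetilde X_k$ over $1$ and one for each lift to $\widetilde X_k$ of the ear of a cell of level at least $k$.
\end{n}

By Lemma \ref{kernel}(1), cells of level less than $k$ lift to closed paths in $\widetilde X_k$. By (G1) and \eqref{len}, a closed path in $X$ of length less than $3000\cdot2^k$ can be contracted across such cells, so it also lifts to closed paths. Hence
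\begin{equation}\label{sys}
\bar y=\bar z\ \text{ and }\ \dist_k(y,z)<3000\cdot2^k\quad\Longrightarrow\quad y=z .
\end{equation}

By induction on ears we define continuous maps $\mu_k\colon\widetilde X_k\to\ell_1(\Omega_k)$. Their values are probability vectors with at most two non-zero entries. A point over $1$ is sent to the Dirac vector $\delta_\omega$ of its symbol $\omega$. Suppose that $\mu_k$ is defined over $X_R$, and let $\tilde e$ be a lift of the ear of $R$.

\begin{itemize}
\item[\bf(S)] \emph{The level of $R$ is less than $k$.} The lift $\tilde\gamma$ of the base that starts at $\tilde e(0)$ ends at $\tilde e(\ell)$. Put $\mu_k(\tilde e(u))=\mu_k(\tilde\gamma(u))$.

\item[\bf(L)] \emph{The level of $R$ is at least $k$.} Let $\omega$ be the symbol of $\tilde e$. Choose $\omega_0\in\supp\mu_k(\tilde e(0))$ and $\omega_1\in\supp\mu_k(\tilde e(\ell))$. At $u=0,\frac\ell5,\frac{2\ell}5,\frac{3\ell}5,\frac{4\ell}5,\ell$ let $\mu_k(\tilde e(u))$ take the values
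$$\mu_k(\tilde e(0)),\quad\delta_{\omega_0},\quad\delta_\omega,\quad\delta_\omega,\quad\delta_{\omega_1},\quad\mu_k(\tilde e(\ell)),$$
and interpolate affinely in between.
\end{itemize}

In case {\bf(L)} the new symbol $\omega$ occurs in the support only for $\ell/5<u<4\ell/5$. Any other symbol occurs only for $u<2\ell/5$, and then it belongs to $\supp\mu_k(\tilde e(0))$, or for $u>3\ell/5$, and then it belongs to $\supp\mu_k(\tilde e(\ell))$.

For $g\in G$ put
$$F(g)=\Big(2^k\big(\mu_k(gN_{k-1})-\mu_k(N_{k-1})\big)\Big)_{k\ge0}.$$

\begin{lemma}[\bf Upper bound]\label{lip}
$F$ is a $1$-Lipschitz map from $G$ to $\ell_1(\bigsqcup_k\Omega_k)$.
\end{lemma}

\begin{proof}
For an edge $E$ of $X$, let $L_k(E)$ be the supremum of the Lipschitz constants of $\mu_k$ on the lifts of $E$. It is enough to show that $\sum_k2^kL_k(E)\le1$ for all $E$, and we do this by induction on ears.

Let $E$ lie in the ear of a cell $R$ of level $l$. For $k\le l$ we are in case {\bf(L)}, and $L_k(E)\le10/\ell$. By \eqref{ell},
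$$\sum_{k\le l}2^kL_k(E)\le\frac{20\cdot2^l}{\ell}<\frac12 .$$
For $k>l$ we are in case {\bf(S)}. If the base is a single vertex, then $L_k(E)=0$. Otherwise, while $e(u)$ runs through $E$, the point $\gamma(u)$ moves with speed at most $\eps$ inside two edges $E',E''$ of $X_R$, possibly equal. These edges do not depend on $k$ or on the lift. So $L_k(E)\le\eps\big(L_k(E')+L_k(E'')\big)$, and the induction hypothesis gives $\sum_{k>l}2^kL_k(E)\le2\eps<\frac12$.
\end{proof}

\begin{lemma}\label{sep}
If $y,z\in\widetilde X_k$ and the supports of $\mu_k(y)$ and $\mu_k(z)$ intersect, then $\dist_k(y,z)\le6\dist(\bar y,\bar z)$.
\end{lemma}

\begin{proof}
We use induction on ears. Over $1$ the claim holds because distinct points have distinct symbols. Assume it over $X_R$. Let $y,z$ lie over $X_R\cup R$, and let $\omega$ be a symbol in both supports.

Suppose first that $\omega$ is the symbol of a lift $\tilde e$ of the ear of $R$. Then $y=\tilde e(u)$ and $z=\tilde e(v)$ with $u,v\in(\ell/5,4\ell/5)$. By Remark \ref{convex},
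$$\dist(\bar y,\bar z)\ge\min\{|u-v|,\,2\ell/5\}\ge\tfrac23|u-v|\ge\tfrac23\dist_k(y,z).$$

From now on $\omega$ is an older symbol. We attach to $y$ a point $y'$ over $X_R$ with $\omega\in\supp\mu_k(y')$. If $\bar y\in X_R$, put $y'=y$. If $y=\tilde e(u)$ with $0<u<\ell$, let $y'$ be $\tilde\gamma(u)$ in case {\bf(S)}, and the end of $\tilde e$ nearer to $y$ in case {\bf(L)}. Define $z'$ in the same way. By the induction hypothesis,
\begin{equation}\label{ind}
\dist_k(y',z')\le6\dist(\bar y',\bar z').
\end{equation}
If $\bar y$ is in the open ear, $p$ is either end of the ear, and $\lambda$ is the length of the part of the ear between $\bar y$ and that end, then
\begin{equation}\label{foot}
\dist_k(y,y')\le(1+\eps)\lambda,\qquad\dist(\bar y',p)\le2\eps\lambda .
\end{equation}
Indeed, in case {\bf(S)} we go from $y$ along $\tilde e$ to the chosen end and come back along $\tilde\gamma$ for a distance at most $\eps\lambda$. In case {\bf(L)} the claim is clear for the nearer end. For the other end we have $\lambda\ge\ell/2$, while the base has length at most $\eps\ell$. Note that \eqref{foot} also holds for $\bar y\in X_R$, with $p=\bar y$ and $\lambda=0$.

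Choose a geodesic from $\bar y$ to $\bar z$. It stays in $X_R\cup R$ by Remark \ref{convex}.

\emph{Case 1: the geodesic meets $X_R$.} Let $p,p'$ be its first and last points in $X_R$. Let $\lambda,\lambda'$ be the lengths of its parts before $p$ and after $p'$. By \eqref{ind} and \eqref{foot},
\begin{align*}
\dist_k(y,z)&\le(1+\eps)(\lambda+\lambda')+6\big(\dist(p,p')+2\eps(\lambda+\lambda')\big)\\
&\le6\big(\lambda+\dist(p,p')+\lambda'\big)=6\dist(\bar y,\bar z).
\end{align*}

\emph{Case 2: the geodesic lies in the open ear.} Then $y=\tilde e_1(u)$ and $z=\tilde e_2(v)$ for two lifts of the ear. We may assume that $u\le v$, so $\dist(\bar y,\bar z)=v-u$. If $\tilde e_1=\tilde e_2$, the claim is clear.

In case {\bf(S)}, let $\tilde\gamma_1,\tilde\gamma_2$ be the corresponding lifts of the base, so that $y'=\tilde\gamma_1(u)$ and $z'=\tilde\gamma_2(v)$. The level of $R$ is less than $k$. So \eqref{ind} and \eqref{ell} give
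$$\dist_k(\tilde\gamma_1(v),\tilde\gamma_2(v))\le\eps\ell+\dist_k(y',z')\le7\eps\ell<3000\cdot2^k .$$
By \eqref{sys} these two points coincide. Hence $\tilde\gamma_1=\tilde\gamma_2$, and so $\tilde e_1=\tilde e_2$.

In case {\bf(L)}, neither $u$ nor $v$ lies in $[2\ell/5,3\ell/5]$. If both are on the same side of this interval, then $\bar y'=\bar z'$. So $y'=z'$ by \eqref{ind}, and again $\tilde e_1=\tilde e_2$. Otherwise $u<2\ell/5$ and $v>3\ell/5$, and
$$\dist_k(y,z)\le\tfrac45\ell+6\eps\ell\le\tfrac65\ell\le6(v-u).\qedhere$$
\end{proof}

\begin{lemma}[\bf Lower bound]\label{low}
Let $g,h\in G$ be distinct and let $x=\dist_G(g,h)$. Then $\dist(\bar g,\bar h)\ge x/12$ or $\|F(g)-F(h)\|_\infty\ge\rho(x)/2$.
\end{lemma}

\begin{proof}
Suppose that $\dist(\bar g,\bar h)<x/12$. Let $k\ge0$ be the least integer with $\rho(x)\le2^k$. Then $\tau_{k-1}<x$; for $k\geq1$ this holds because $\rho(\tau_{k-1})\le2^{k-1}<\rho(x)$. Let $y,z$ be the images of $g,h$ in $G/N_{k-1}$. If the supports of $\mu_k(y)$ and $\mu_k(z)$ intersected, then Lemmas \ref{kernel}(2) and \ref{sep} would give
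$$x\le\dist_k(y,z)+\frac{\tau_{k-1}}2<\frac x2+\frac x2 .$$
So the supports are disjoint. One entry of $\mu_k(y)$ is at least $1/2$, and therefore $\|F(g)-F(h)\|_\infty\ge2^{k-1}\ge\rho(x)/2$.
\end{proof}

\begin{proof}[Proof of Part {\bf(II)}]
By Lemma \ref{lip}, the map $F$ is $1$-Lipschitz into $\ell_q$ for every $q\ge1$. Multiply the metrics of the trees $T_1,T_2$ of Lemma \ref{twotrees} by $192$. By Lemmas \ref{twotrees} and \ref{low}, any two elements $g,h$ at distance $x\ge1$ satisfy
$$\max_{i=1,2}\dist(\theta_i\bar g,\theta_i\bar h)\ge4x\qquad\text{or}\qquad\|2F(g)-2F(h)\|_q\ge\rho(x).$$
If $\rho$ satisfies $(C_q)$, take maps $\psi_i$ on $T_i$ as in Lemma \ref{treeq}. Then
$$g\mapsto\psi_1(\theta_1\bar g)\oplus\psi_2(\theta_2\bar g)\oplus2F(g)$$
is a $\rho$--embedding into an $\ell_q$-space. Only countably many coordinates are used, since $G$ is countable.

If $\rho\ll x$, then $\rho(x)\le Cx$ for some $C$. We use the same formula with suitable multiples of the embeddings from Lemma \ref{treeb} in place of $\psi_i$. For the target $L_1$ we regard $F$ as a map to $\ell_1$, and for the target of type $2$ we regard it as a map to $\ell_2$.
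\end{proof}

\begin{proof}[Proof of Part {\bf(III)}]
No word in $b_0^{\pm1},b_1^{\pm1}$ covers more than half of a relator. By (G1), $b_0$ and $b_1$ generate a free subgroup of rank $2$ in $Q$. So $G$ is non-amenable.

By Lemma \ref{twotrees}, $Q$ has asymptotic dimension at most $2$. The group $N$ is locally finite, so its asymptotic dimension is $0$. The asymptotic dimension of an extension of countable groups is at most the sum of the dimensions of the kernel and the quotient \cite{DS}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor1}]
All target spaces in Theorem \ref{main1} are covered by Part {\bf(I)}. The embeddings come from Part {\bf(II)}, since $L_p$ contains $\ell_{\max\{p,2\}}$ isometrically and $\ell_q$ is uniformly convex for $q\ge2$. The converse statements are Theorem \ref{tessera}.

For the corollary, note that the image of a $\rho$--embedding of $G$ into $\ell_2$ is locally finite. By Dvoretzky's theorem and \cite{Os}, a locally finite subset of $\ell_2$ has a bi-Lipschitz embedding into every infinite-dimensional Banach space. Finally, a function in $\mathcal C$ is eventually increasing and is $O(x/\log x)$. So it agrees for large $x$ with a control function satisfying $(C_2)$.
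\end{proof}

\section{Amenable groups}\label{amen}

A group has Shalom's property $H_{\mathrm T}$ if every unitary representation with non-zero reduced first cohomology has a non-zero invariant vector. The amenable groups of \cite{BZ1} described in the introduction have this property \cite[Theorem 1.1 and \S3.3]{BZ2}, and the upper bounds of their gaps are sublinear. By the next proposition they have no Hilbert space compression function.

\begin{proposition}
Let $\Lambda$ be a finitely generated amenable group with property $H_{\mathrm T}$. If $\Lambda$ has a Hilbert space compression function $\rho$, then $\rho\asymp x$.
\end{proposition}

\begin{proof}
By Gromov's averaging argument \cite[Proposition 4.4]{CTV}, some cocycle of a unitary representation of $\Lambda$ is a $\rho$--embedding. Write it as $\chi\oplus c$, where $\chi$ is the component in the space of invariant vectors. Then $\chi$ is a homomorphism, and by $H_{\mathrm T}$ the cocycle $c$ is a pointwise limit of bounded cocycles.

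Choose bounded cocycles $c_j$ such that $c-c_j$ has norm at most $4^{-j}$ on the generators. Then $c'=\bigoplus_{j\ge1}2^j(c-c_j)$ is a cocycle, and $\|c'(g)\|/\|c(g)\|\to\infty$ as $\|c(g)\|\to\infty$. Let $\alpha\colon\Lambda\to\Z^r\subset\R^r$ be the map onto the abelianization modulo torsion. Since $\chi$ vanishes on $\ker\alpha$, we have $\|c'(g)\|/\rho(|g|)\to\infty$ as $|g|\to\infty$ in $\ker\alpha$. Put $\phi=\chi\oplus c\oplus c'\oplus\alpha$, and let $f(x)=\inf_{|g|\ge x}\|\phi(g)\|$.

Every $g\in\Lambda$ can be written as $g_0u$ with $g_0\in\ker\alpha$ and $|u|\le K\|\alpha(g)\|$, for a constant $K$. As $c'$ is Lipschitz, $\|c'(g_0)\|\le K'\|\phi(g)\|$ for a constant $K'$. One of $g_0,u$ has length at least $|g|/2$. So for every $A>0$ and all large enough $x$,
$$f(2x)\ge\min\{x/K,\ A\rho(x)\}.$$

By assumption $f\ll\rho$, so $f(2x)\le a\rho(bx)$ for some $a,b>1$ and all large $x$. Taking $A=2ab$ we get
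$$\frac{\rho(bx)}{bx}\ge\min\Big\{\frac1{abK},\ 2\,\frac{\rho(x)}x\Big\}$$
for all large $x$. Hence $\rho(x)/x$ is bounded away from $0$ along a geometric progression. By monotonicity $x\ll\rho$.
\end{proof}

We end with three questions that our methods leave open.

\begin{qn}\label{q1}
Let $\rho$ be the Hilbert space compression function of a finitely generated amenable group. Is it true that $\rho\asymp x$ or $\rho$ satisfies $(C_2)$?
\end{qn}

A positive answer would extend Theorem \ref{main1}(a) to a classification for all finitely generated groups. The answer is positive for groups with property $H_{\mathrm T}$, by the proposition above, and for groups containing a quasi-isometrically embedded binary tree, by \cite{Te}. The general case seems close to the conjecture of \cite{CTV} that only virtually abelian groups embed quasi-isometrically into a Hilbert space.

\begin{qn}
For which $\alpha\in(0,1)$ is $x^\alpha$ the Hilbert space compression function of an amenable group, or of a group of asymptotic dimension $1$?
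\end{qn}

\begin{qn}
Which functions are Hilbert space compression functions of finitely presented groups?
\end{qn}

\end{document}
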